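\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{A Short Proof of Truthfulness for Auctions in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the information diffusion mechanism (IDM) of Li, Hao, Zhao and Zhou, which sells one item to buyers who hear of the sale from their neighbors. Their main theorem says that IDM is individually rational and that no buyer gains by misreporting her valuation or by withholding invitations. The difficulty is that a deviation can change both the highest bidder and the chain of buyers along which the item travels. We give a short, self-contained proof based on one observation: the price at which a buyer resells the item is the minimum of a family of prices whose index set she cannot change. A single line of inequalities then bounds what she can earn by reselling, whatever she bids and whomever she invites. The proof covers all networks and all ways of breaking ties. The same observation reduces the revenue comparison with the Vickrey-Clarke-Groves (VCG) mechanism to comparing a maximum with a sum.
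\end{abstract}

\section{Introduction}

Auctions in social networks ask buyers to recruit their own competitors, and so they need incentives that classical auctions do not provide \citep{survey}. The VCG mechanism \citep{vickrey,clarke,groves} supplies such incentives, but it may leave the seller with a deficit \citep{idm,lee}. \citet{idm} removed the deficit with the information diffusion mechanism (IDM). They proved that IDM is individually rational and incentive compatible (their Theorem~2), and that its revenue is non-negative and at least that of VCG (their Theorem~3).

The hard part is incentive compatibility. IDM passes the item along the buyers who are indispensable for reaching the highest bidder, and a deviation can rearrange this sequence. The original proof sorts the buyers into four classes, and treats bids in four cases and invitations in three more. It also uses an inclusion between two sets of buyers, one for the old sequence and one for the new, whose verification is left to the reader. The shortest earlier proof we know is that of \citet[Theorem~1]{cdm}, for a family of mechanisms containing IDM. It still goes through the four classes. It also takes the comparison of the two sequences as an axiom of the family, called diffusion monotonicity, and that paper does not verify the axioms for IDM. General characterizations of truthful network auctions \citep{char,referral,mono} likewise have monotonicity conditions that must be checked for the mechanism at hand.

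Our aim is a proof in which this comparison is not needed at all. Let $W_j$ be the highest bid that can still be reached when buyer $j$ is deleted. We observe that a buyer $i$ resells at the \emph{smallest} $W_j$ over all $j$ that some path to $i$ avoids. She has no influence on which $j$ these are. To bound her resale price after a deviation, we may therefore choose $j$ freely, and we choose her successor in the truthful run. This gives the following.
\begin{itemize}
\item We prove individual rationality and incentive compatibility at full strength. Bids and invitations are handled together, the four classes are not used, and we never determine whom the deviating buyer sells to. No outside result is invoked.
\item We allow ties to be broken arbitrarily, even by different rules before and after a deviation.
\item We obtain the revenue theorem from the same observation: IDM deducts the largest marginal contribution from the highest bid, whereas VCG deducts all of them.
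\end{itemize}

The mechanism and the theorems are due to \citet{idm}. So are the telescoping of the payments and the observation that a buyer cannot affect the prices up to her own position. Reading IDM as a series of resales is suggested in their paper and is explicit in \citet{sybil}, who also point out that its critical nodes are the dominators of graph theory \citep{lt}. Our contribution is the minimum formula for the resale price and its use in the proof, which we have not found in earlier work.

The next section sets up the model. We then compute the revenue of VCG, state and analyze IDM, and close with directions for further work.

\section{The Model}

We use the model of \citet{idm}. A seller $s$ has one item and reserve price zero. Each buyer $i$ has a valuation $v_i\ge 0$ and a set $r_i$ of neighbors. The seller informs her own neighbors $r_s$ of the sale. An informed buyer either takes the action $null$ and stays out, or becomes a \emph{participant} by submitting a bid $b_i\ge 0$ and informing a subset of $r_i$. An action profile is \emph{feasible} if every uninformed buyer's action is $null$, and we consider only such profiles. The \emph{truthful} action of $i$ is to bid $v_i$ and inform all of $r_i$.

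A mechanism gives the item to at most one participant and charges each buyer $i$ a payment $p_i$, which may be negative. Her utility $u_i$ is $v_i-p_i$ if she gets the item and $-p_i$ otherwise. The seller's revenue is $Rev=\sum_i p_i$.

\begin{defn}
A mechanism is \emph{individually rational} (IR) if a participant who bids her valuation has non-negative utility, whomever she informs and whatever the others do. It is \emph{weakly budget balanced} if $Rev\ge0$ on every feasible profile.
\end{defn}

\begin{defn}
A mechanism is \emph{incentive compatible} (IC) if, in every feasible profile in which a buyer $i$ acts truthfully, no change of her action raises her utility. After the change, buyers who are no longer informed become $null$, and the other buyers keep their actions.
\end{defn}

A profile defines a directed graph $G$ on the seller and the participants, with an arc $x\to y$ whenever $x$ informs $y$. By a \emph{path} we always mean a simple directed path that starts at $s$. Feasibility says that there is a path to every participant. If nobody participates, nothing is sold or paid, so we assume that somebody does.

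\begin{defn}
For a participant $i$, let $C_i$ be the set of buyers who lie on every path to $i$. It consists of $i$ and her \emph{diffusion critical nodes}. For any buyer $j$, participating or not, let
\[
W_j=\max\{\,b_x : \text{$x$ is a participant and some path to $x$ avoids $j$}\,\},
\]
where $\max\emptyset=0$. Let $M$ be the highest bid, and let $m$ be any participant who bids $M$.
\end{defn}

\citet{idm} write $v^*_{-d_j}$ for $W_j$. It is convenient to add one dummy index $\bot$ that lies on no path, so that $W_\bot=M$. From now on $j$ ranges over the buyers and $\bot$.

\section{VCG Revenue in Social Networks}

VCG enters only as a benchmark for revenue. It gives the item to $m$, who pays $W_m$, and it charges every other buyer $j$ the amount $W_j-M$. We call $M-W_j\ge0$ the \emph{marginal contribution} of $j$. Adding up the payments gives the following.

\begin{prop}\label{prop:vcg}
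$Rev^{VCG}=M-\sum_j (M-W_j)$.
\end{prop}

\section{Information Diffusion Mechanism}

The definition of IDM presupposes that the members of $C_m$ are linearly ordered. This is a standard property of dominators, and we include its proof.

\begin{lemma}\label{lem:order}
Let $P$ be a path to a participant $x$, and let $c_1,\dots,c_k=x$ be the members of $C_x$ in the order in which $P$ visits them. Then $C_{c_t}=\{c_1,\dots,c_t\}$ for every $t$. In particular, the order does not depend on $P$.
\end{lemma}
\begin{proof}
Every path to $x$ begins with a path to $c_t$, so $C_{c_t}\subseteq C_x$. The part of $P$ up to $c_t$ avoids $c_{t+1},\dots,c_k$, so $C_{c_t}\subseteq\{c_1,\dots,c_t\}$. Conversely, any path to $c_t$, continued along $P$, is a walk to $x$ and so visits all of $C_x$. The continuation visits none of $c_1,\dots,c_{t-1}$, so the path to $c_t$ visits them all.
\end{proof}

Write $c_1,\dots,c_k=m$ for the ordered set $C_m$, the \emph{diffusion critical sequence} of $m$. Define the \emph{successor} $i^+$ of a participant $i$ by $c_t^+=c_{t+1}$ for $t<k$, and by $i^+=\bot$ for all other participants, including $m$.

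\begin{defn}[\textbf{Information Diffusion Mechanism}]
The item is first handed to $c_1$. A buyer $i$ who is handed the item pays $W_i$. If $b_i=W_{i^+}$, she \emph{keeps} it and the process stops. Otherwise she \emph{resells} it: she receives $W_{i^+}$, and the item is handed to $i^+$. Buyers who are never handed the item pay nothing.
\end{defn}

The process stops at $m$ at the latest, since $b_m=M=W_\bot$. Thus the winner $w$ is the first $i\in C_m\setminus\{m\}$ with $b_i=W_{i^+}$, or $m$ if there is none. She pays $W_w$, each $i\in C_w\setminus\{w\}$ pays $W_i-W_{i^+}$, and everyone else pays zero. These are exactly the allocation and payment policies of \citet{idm}.

As a running example, take the links $sA$, $sB$, $BD$, $BE$, $DF$, $EF$ and $FH$, and let $A,B,D,E,F,H$ act truthfully with valuations $3,1,4,5,7,9$. The sequence is $B,F,H$, with $W_B=3$, $W_F=5$ and $W_H=7$. Buyer $B$ pays $3$ and resells at $5$ to $F$, who keeps the item. If $B$ does not inform $E$, the sequence becomes $B,D,F,H$ and her successor changes. Her new resale price is nevertheless bounded by the new value of $W_F$, which is $4$.

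The first of our two remaining lemmas explains this bound.

\begin{lemma}\label{lem:min}
\emph{(a)} $W_{c_1}\le\dots\le W_{c_k}\le M$, and $W_j=M$ for all $j\notin C_m$.

\emph{(b)} Every participant $i$ has $i^+\notin C_i$ and $b_i\le W_{i^+}$. If $i\in C_m$, then
\[
W_i\;\le\; W_{i^+}\;=\;\min_{j\notin C_i}W_j .
\]
\end{lemma}
\begin{proof}
(a) Since $c_t\in C_{c_{t+1}}$, a path that avoids $c_t$ also avoids $c_{t+1}$. If $j\notin C_m$, some path to $m$ avoids $j$.

(b) Lemma~\ref{lem:order} gives $i^+\notin C_i$. So some path to $i$ avoids $i^+$, and $b_i\le W_{i^+}$. If $i=c_t$, the indices outside $C_i$ are $c_{t+1},\dots,c_k$ and those outside $C_m$, so the display follows from~(a).
\end{proof}

The second records how little a buyer can change.

\begin{lemma}\label{lem:dev}
Let a truthful participant $i$ change to another non-null action, and mark everything after the change with a prime.

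\emph{(a)} $C'_i=C_i$ as ordered sets, and $W'_c=W_c$ for all $c\in C_i$.

\emph{(b)} $W'_j\le\max\{b'_i,W_j\}$ for all $j$.
\end{lemma}
\begin{proof}
The graph $G'$ arises from $G$ by deleting some arcs that leave $i$ and then the buyers who have become unreachable. No bid other than $b_i$ is altered. This gives (b). It also shows that the two graphs have the same paths to $i$, so $C'_i=C_i$, and the same paths avoiding $i$. In either graph, a path that avoids $c\in C_i$ must avoid $i$, so $W'_c=W_c$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
IDM is individually rational and incentive compatible, however $m$ is chosen among the highest bidders.
\end{theorem}
\begin{proof}
A buyer $i$ who bids $v_i$ and is handed the item has utility
\begin{equation}\label{eq:u}
u_i=W_{i^+}-W_i
\end{equation}
whether she keeps or resells it, because she keeps it only when $v_i=W_{i^+}$. This is non-negative by Lemma~\ref{lem:min}. A buyer who is not handed the item has utility zero. Hence IDM is IR.

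For IC, compare a run in which $i$ is truthful with a run, marked by primes, in which she deviates. By IR we may assume that she is handed the item in the primed run.

Then \eqref{eq:u} holds in the truthful run. Indeed, if $i\notin C_m$, both sides are zero by Lemma~\ref{lem:min}(a). If $i\in C_m$, both sequences begin with $C_i$, and by Lemma~\ref{lem:dev}(a) each buyer before $i$ compares the same bid with the same price in both runs. So the item reaches $i$ in the truthful run too.

Let $j=i^+$ be her successor in the \emph{truthful} run. In the primed run she still pays $W'_i=W_i$, so by \eqref{eq:u} it suffices to show that what she gets in return is worth at most $W_j$. If she keeps the item, it is worth $v_i\le W_j$ by Lemma~\ref{lem:min}(b). If she resells it at a price $q$, then $q\neq b'_i$. Since $j\notin C_i=C'_i$, Lemma~\ref{lem:min}(b) in the primed run and Lemma~\ref{lem:dev}(b) give
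\[
b'_i\;<\;q\;\le\;W'_j\;\le\;\max\{b'_i,W_j\}.
\]
Therefore $q\le W_j$.
\end{proof}

The proof assumes no relation between the choices of $m$ in the two runs. Its inequality holds for every pair of choices, so it also holds in expectation under the random tie-breaking of \citet{idm}.

The guarantees for the seller follow from Lemma~\ref{lem:min}(a).

\begin{theorem}\label{thm:rev}
The revenue of IDM is $\min_j W_j$. Hence IDM is weakly budget balanced, and its revenue is at least that of VCG.
\end{theorem}
\begin{proof}
Each resale price is paid by the next holder of the item, so the payments add up to $W_{c_1}=\min_jW_j\ge0$. Marginal contributions are non-negative, so Proposition~\ref{prop:vcg} gives
\[
Rev^{IDM}=M-\max_j\,(M-W_j)\;\ge\;M-\sum_j(M-W_j)=Rev^{VCG}.\qedhere
\]
\end{proof}

We also recover the comparison with a second price auction among the seller's participating neighbors. Deleting one buyer removes at most one of these neighbors, so $\min_jW_j$ is at least their second highest bid (zero if there are fewer than two). Moreover, $w^+$ is not one of them, since either $w^+=\bot$ or every path to $w^+$ passes through $w$. So the winning bid $b_w=W_{w^+}$ is at least their highest bid.

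\section{Conclusions and Future Work}

We gave a short proof of the incentive and revenue guarantees of IDM. The resale price is defined through a successor whom the buyer can manipulate, but it equals a minimum over a set that she cannot. With this formula, the truthful successor bounds every deviation, and the seller's revenue is the same kind of minimum taken over all buyers.

The argument uses the fact that, with a single item, all transfers take place along one sequence. Multi-unit auctions lack this structure, and several mechanisms proposed for them were later found to be manipulable \citep{mono}. It would be interesting to see whether prices defined from the outset as minima over fixed families of deletions lead to simple truthful mechanisms in that setting.

\end{document}
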